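\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmicx}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{{\bf E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Sample}{SampleIT}
\DeclareMathOperator{\Pack}{PackITs}

\begin{document}

\title{An algorithm for strong colouring with $(2+\epsilon)\Delta+O(\log n)$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{strong colouring} of a graph whose vertices are partitioned into blocks of size $b$ is a decomposition of the vertex set into $b$ independent transversals. One is conjectured to exist whenever $b\ge 2\Delta$, where $\Delta$ is the maximum degree. The best known polynomial-time algorithm, due to Graf, Harris and Haxell, needs $b\ge(3+\epsilon)\Delta$.

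We give a randomized polynomial-time algorithm for $n$-vertex graphs that needs only $b\ge(2+\epsilon)\Delta$ and $b\ge C_\epsilon\log n$. The constant $2$ is best possible. The algorithm also solves the more general problem in which every colour class must be independent in a graph of its own.
\end{abstract}

\section{Introduction}\label{intro}

Let $V$ be a set of $n\ge2$ vertices and let $\cV$ be a partition of $V$, whose members we call \emph{blocks}. We write $\cV(v)$ for the block containing $v$, and call $\cV$ \emph{$b$-regular} if all blocks have size $b$. A \emph{transversal} is a set with exactly one vertex in each block. If it is independent in a graph $G$ on $V$, it is an \emph{independent transversal} (IT) of $G$. We use $\Delta(G)$ for the maximum degree, $N(v)$ for the neighbourhood of $v$, and $[k]$ for $\{1,\dots,k\}$.

A \emph{strong $k$-colouring} of $G$ with respect to $\cV$ is a proper $k$-colouring in which no colour is repeated within a block. When $\cV$ is $k$-regular, this is a partition of $V$ into $k$ ITs. The notion goes back to Alon~\cite{Alon88,Alon92} and Fellows~\cite{Fellows}. The blocksize that guarantees a single IT is known exactly.

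\begin{theorem}[\cite{Haxell95,Haxell01}]\label{haxell}
A graph $G$ with a $b$-regular vertex partition has an IT if $b\ge2\Delta(G)$.
\end{theorem}

Szab\'o and Tardos~\cite{ST} proved that this is tight. The \emph{strong colouring conjecture} (see~\cite{ABZ}) asserts that the same hypothesis already gives a strong $b$-colouring. Haxell proved that $b\ge 3\Delta-1$ suffices~\cite{Haxell04}, and later that $b\ge(11/4+o(1))\Delta$ does~\cite{Haxell08}. Aharoni, Berger and Ziv~\cite{ABZ} proved the fractional relaxation of the conjecture. Lo and Sanhueza-Matamala~\cite{LS} proved it asymptotically for dense graphs, that is, when $\Delta=\Omega(n)$.

Building on~\cite{GH}, Graf, Harris and Haxell~\cite{GHH} made both Theorem~\ref{haxell} and the fractional result algorithmic, at the cost of an arbitrarily small loss in the constant.

\begin{theorem}[\cite{GHH}]\label{ghh}
For fixed $\epsilon>0$ and $\delta\in(0,1/2)$, there are randomized algorithms with expected runtime $\poly(n)$ for the following tasks.
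\begin{enumerate}
\item[(a)] Given a graph $G$ with a $b$-regular vertex partition, where $b\ge(2+\epsilon)\Delta(G)$, find ITs $I_1,\dots,I_n$ and weights $f_1,\dots,f_n\ge0$ of total $b$ such that $\sum_{i:v\in I_i}f_i=1$ for every vertex $v$.
\item[(b)] Given a graph $G$ with a vertex partition, find an IT, provided that there are non-negative vertex weights of total $1$ on every block and total at most $\delta$ on every neighbourhood.
\end{enumerate}
\end{theorem}

From this they obtained a polynomial-time strong colouring algorithm for $b\ge(3+\epsilon)\Delta$, later derandomized by Harris~\cite{Harris}. This has remained the best algorithmic bound; see~\cite{Haviv} for a recent account. So one IT, or a fractional decomposition into ITs, could be found efficiently at the constant $2$, while an actual decomposition needed the constant $3$. We close this gap for blocks of at least logarithmic size. Our main theorem allows a different graph for each colour.

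\begin{theorem}\label{main}
For every $\epsilon>0$ there are a constant $C$ and a randomized algorithm with the following property. The input consists of graphs $G_1,\dots,G_b$ on $V$, each of maximum degree at most $\Delta$, and a $b$-regular partition of $V$, where
\[
b\ge(2+\epsilon)\Delta\qquad\text{and}\qquad b\ge C\log n.
\]
The output is a partition of $V$ into sets $I_1,\dots,I_b$ such that $I_c$ is an IT of $G_c$ for every $c$. For fixed $\epsilon$, the expected runtime is $\poly(n)$.
\end{theorem}

Taking all the graphs equal gives the result in the title.

\begin{corollary}\label{strong}
For every $\epsilon>0$ there are a constant $C'$ and a randomized algorithm which, given a graph $G$, an integer $k\ge\max\{(2+\epsilon)\Delta(G),\,C'\log n\}$ and a vertex partition with blocks of size at most $k$, finds a strong $k$-colouring. For fixed $\epsilon$, the expected runtime is $\poly(n)$.
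\end{corollary}

The constant $2$ cannot be lowered, even for existence: $K_{\Delta,\Delta}$ needs $2\Delta$ colours when its two sides are the blocks. Corollary~\ref{strong} is therefore asymptotically optimal whenever $\Delta/\log n\to\infty$. Apart from being algorithmic, it covers graphs on exponentially many vertices in terms of $\Delta$, where~\cite{LS} requires $n=O(\Delta)$.

We stress two things that we do not achieve. We do not prove the exact conjecture. We also do not know how to remove the condition $b\ge C\log n$, which pays for union bounds over the vertices, so for graphs of very small degree we do not improve on~\cite{GHH}.

The proof has three parts. In Section~\ref{sec:sample} we construct a procedure $\Sample$ that returns a random IT with nearly uniform marginals and bounded pair correlations. Theorem~\ref{ghh}(a) alone does not control the correlations, and we obtain this control by first applying the degree reduction of~\cite{GHH}.

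In Section~\ref{sec:pack} we remove such ITs one after another. The degrees shrink in proportion to the blocks, so the process can be continued until only a small fraction of each block is left.

Section~\ref{sec:absorb} deals with the leftover vertices, and contains the main new idea. A vertex can take over any colour that is absent from its neighbourhood, provided that the vertex of its block which held this colour gives it up. Repeating this move at random defines a walk on the block. Since $b\ge(2+\epsilon)\Delta$, we can arrange that more than half of the relevant colours are available at every vertex, and then the walk forgets its starting point in a bounded number of steps. We can thus name in advance some colours that can be reached from \emph{every} vertex of the block. We leave a few of these colours unused in the block, and at the end we route the leftover vertices to them. Choosing compatible routes in all blocks is itself an IT problem.

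Section~\ref{sec:strong} assembles the algorithm and gives an application to fair allocation.

The general plan of rounding the fractional colouring to an almost complete packing and absorbing the rest is that of~\cite{LS}. Exchanges of colours inside a block were used in~\cite{Haxell04,Haxell08,ABZ}. In~\cite{LS} the number of blocks is bounded, so that ITs are edges of a hypergraph of bounded uniformity. Here the number of blocks may be exponential in $b$, and both steps need different arguments.

\section{SampleIT}\label{sec:sample}

The goal of this section is the following statement.

\begin{proposition}\label{sample}
For all $\theta,\delta\in(0,1/2)$ there are a constant $K$ and a randomized algorithm $\Sample_{\theta,\delta}$ as follows. Given a graph $G$ with an $s$-regular vertex partition, where $\Delta(G)\le(1/2-\theta)s$, it returns an IT $I$ of $G$ such that, for all distinct vertices $u,v$,
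\[
\frac{1-\delta}{s}\le\Pr(v\in I)\le\frac{1+\delta}{s}
\qquad\text{and}\qquad
\Pr(u,v\in I)\le\frac{K}{s^2}.
\]
For fixed $\theta,\delta$, the expected runtime is $\poly(n)$.
\end{proposition}

We use the algorithmic Lov\'asz Local Lemma, together with a bound on its output distribution.

\begin{theorem}[\cite{MT,HSS}]\label{mt}
Consider finitely many independent random variables, and bad events each determined by some of them. Suppose that each bad event has probability at most $p<1/e$ and shares a variable with at most $d-1$ others, where $epd\le1$. The Moser--Tardos algorithm finds an outcome avoiding all bad events, after an expected number of resamplings at most $ep/(1-ep)$ times the number of bad events. If an event $E$ shares variables with at most $q$ bad events, then it holds for the output with probability at most $(1-ep)^{-q}\Pr(E)$.
\end{theorem}

The next lemma is the halving step of~\cite{GHH}, with its guarantee on weights replaced by a guarantee on probabilities.

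\begin{lemma}\label{halve}
Let $s$ be larger than a suitable absolute constant, and put $s'=\lceil s/2\rceil$. Given a graph $G$ with an $s$-regular vertex partition and $\Delta(G)\le s/2$, one can sample in expected polynomial time a set $V'$ with $s'$ vertices in each block such that
\begin{enumerate}
\item[(i)] $\Delta(G[V'])/s'\le\Delta(G)/s+s^{-1/4}$ always holds;
\item[(ii)] $(1-2/s)\,s'/s\le\Pr(v\in V')\le(1+2/s)\,s'/s$ for every vertex $v$;
\item[(iii)] $\Pr(u,v\in V')\le(1+1/s)(s'/s)^2$ for all distinct vertices $u,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take one variable for each block, namely a uniformly random $s'$-subset of it, and let $V'$ be the union of these subsets. The bad event of a vertex $v$ is
\[
|N(v)\cap V'|>\Delta(G)s'/s+s^{3/4}/2.
\]
Hoeffding's bound on the moment generating function holds for sampling without replacement~\cite{Hoeffding}, and the blocks are independent. As $|N(v)|\le s/2$, a bad event therefore has probability at most $p=e^{-\sqrt s}$. A bad event involves at most $s/2$ variables and a variable occurs in at most $s^2/2$ bad events. So for large $s$, Theorem~\ref{mt} applies with $d=s^3$. Its output satisfies (i), because $s'\ge s/2$.

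An event determined by at most two blocks has its probability increased by a factor of at most $(1-ep)^{-s^2}\le1+1/s$. The event $u,v\in V'$ originally has probability at most $(s'/s)^2$, which gives (iii). Applying the same bound to the events $v\in V'$ and $v\notin V'$ gives $|\Pr(v\in V')-s'/s|\le1/s$, which implies (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sample}]
Let $k$ be a sufficiently large constant depending on $\theta$ and $\delta$. Apply Lemma~\ref{halve} repeatedly for as long as the blocksize exceeds $k$. This gives sets $V(G)=V_0\supseteq\dots\supseteq V_j$ with blocksizes $s=s_0,\dots,s_j$, where $s_j\le k$ and possibly $j=0$. For $i<j$ we have $s_i>k$ and $s_{i+1}\le 2s_i/3$, so
\[
\sum_{i<j}s_i^{-1/4}\le11k^{-1/4}\le\theta/2
\qquad\text{and}\qquad
\sum_{i<j}1/s_i\le3/k.
\]
By (i), $\Delta(G[V_i])\le(1/2-\theta/2)s_i$ for every $i\le j$. Hence each use of the lemma is legitimate, and $s_j\ge(2+2\theta)\Delta(G[V_j])$.

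Apply Theorem~\ref{ghh}(a) to $G[V_j]$, and return $I=I_i$ with probability $f_i/s_j$. Given $V_j$, each of its vertices lies in $I$ with probability $1/s_j$. By (ii), the quantity $s\Pr(v\in I)$ lies between $\prod_{i<j}(1-2/s_i)$ and $\prod_{i<j}(1+2/s_i)$, and so within $\delta$ of $1$. By (iii),
\[
\Pr(u,v\in I)\le\Pr(u,v\in V_j)\le e^{3/k}(s_j/s)^2\le2k^2/s^2.
\]
We may take $K=2k^2$.
\end{proof}

\section{Packing Independent Transversals}\label{sec:pack}

Fix $\theta\in(0,1/4)$ and $\gamma\in(0,1)$, and let $\delta=\theta\gamma/4$. The next procedure receives a set $W$ with an $s_0$-regular partition, an integer $r\le s_0$, and graphs $H_1,\dots,H_{s_0-r}$ on $W$. It also receives a family $\cS$ of subsets of $W$, which must include every neighbourhood in every $H_i$.

\begin{algorithmic}[1]
\Function{PackITs}{$W,r,H_1,\dots,H_{s_0-r},\cS$}
\State $W_{s_0}:=W$
\For{$i=1,\dots,s_0-r$}
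  \State $s:=s_0-i+1$
  \State $J_i:=\Sample_{\theta,\delta}(H_i[W_s])$ \label{line:sample}
  \State $W_{s-1}:=W_s\setminus J_i$
  \If{$|S\cap W_{s-1}|>(1/2-\theta)(s-1)$ for some $S\in\cS$} \Return failure \label{line:test}
  \EndIf
\EndFor
\State \Return $J_1,\dots,J_{s_0-r}$ and $Z:=W_r$
\EndFunction
\end{algorithmic}

\begin{proposition}\label{pack}
There is $\kappa=\kappa(\theta,\gamma)>0$ such that the following holds. Suppose that $\gamma b\le r\le s_0\le b$ and that $|S|\le(1/2-2\theta)s_0$ for all $S\in\cS$. Then $\Pack$ fails with probability at most $|\cS|e^{-\kappa b}$. If it does not fail, it returns a partition of $W$ in which $J_i$ is an IT of $H_i$ for each $i$, and $|S\cap Z|\le r/2$ for all $S\in\cS$. For fixed $\theta,\gamma$, the expected runtime is $\poly(n,|\cS|)$.
\end{proposition}

\begin{proof}
The set $W_s$ has $s$ vertices in each block. The hypothesis on $\cS$ and the test in line~\ref{line:test} ensure that Proposition~\ref{sample} applies whenever line~\ref{line:sample} is reached. So only the failure probability needs proof.

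Let $K$ be the constant from Proposition~\ref{sample}, and put $L=(K+1)/\delta$. Fix $S\in\cS$ and write $x_s=|S\cap W_s|/s$. Consider an iteration that is executed, condition on everything before it, and let $Y=|J_i\cap S|$. Since $x_s\le1/2$, Proposition~\ref{sample} gives
\[
\E[Y]\ge x_s-\delta
\qquad\text{and}\qquad
\E[Y^2]\le(1+\delta)x_s+Kx_s^2\le K+1.
\]
As $\min\{Y,L\}\ge Y-Y^2/L$, it follows that $\E[\min\{Y,L\}]\ge x_s-2\delta$. Now
\[
x_{s-1}-x_s=\frac{sx_s-Y}{s-1}-x_s=\frac{x_s-Y}{s-1}\le\xi_i,
\qquad\text{where}\quad
\xi_i=\frac{x_s-\min\{Y,L\}}{s-1}.
\]
Here $s-1\ge r\ge\gamma b$. Thus, conditionally on the past, $\xi_i$ has mean at most $2\delta/(\gamma b)$ and lies in an interval of length at most $L/(\gamma b)$. For iterations that are not executed, set $\xi_i=0$.

We start with $x_{s_0}\le1/2-2\theta$. If $S$ causes failure, then some partial sum of the $\xi_i$ exceeds $\theta$. There are at most $b$ iterations, so the conditional means contribute at most $2\delta/\gamma=\theta/2$ to this sum. By the maximal form of the Azuma--Hoeffding inequality, the probability that $S$ causes failure is at most
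\[
\exp\Bigl(-\frac{2(\theta/2)^2}{b\,(L/(\gamma b))^2}\Bigr)=\exp\Bigl(-\frac{\theta^2\gamma^2}{2L^2}\,b\Bigr).
\]
A union bound over $\cS$ completes the proof.
\end{proof}

\section{Absorption}\label{sec:absorb}

From now on we work with an input to Theorem~\ref{main}. Edges inside a block do not affect which transversals are independent, so we delete them. Write $N_c(v)$ for the neighbourhood of $v$ in $G_c$. Define constants depending only on $\epsilon$ by
\[
\theta=\frac13\Bigl(\frac12-\frac1{2+\epsilon}\Bigr),\qquad
t=\Bigl\lceil\frac2\theta\Bigr\rceil,\qquad
\rho=\frac{\theta}{10^4t^2},\qquad
\gamma=\frac{\rho\theta}{12},
\]
and put $a=\lceil\theta b\rceil$ and $r=\lceil\rho a/12\rceil$. By choosing $C$ large we may assume that $b$ is large in terms of $\epsilon$. In particular,
\begin{equation}\label{sizes}
\theta b\le a\le2\theta b,\qquad\gamma b\le r\le\rho a,\qquad\frac{2t(t+r)}{a}\le\frac1{16}.
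\end{equation}
Also,
\begin{equation}\label{degree}
\Delta\le(1/2-3\theta)b\le(1/2-2\theta)(b-a).
\end{equation}

\subsection{A walk on each block}

Suppose that $I_1,\dots,I_a$ are disjoint, and that $I_c$ is an IT of $G_c$ for each $c\in[a]$. For a block $U$, let $y_{U,c}$ be the vertex of $I_c$ in $U$, and let $Y_U=\{y_{U,c}:c\in[a]\}$. Say that a vertex $v$ is \emph{free} for the colour $c\in[a]$ if $N_c(v)\cap I_c=\emptyset$. We will require the following property.
\begin{enumerate}
\item[(A1)] Every vertex of $V$ is free for at least $(1/2+\theta)a$ colours in $[a]$.
\end{enumerate}

Assume (A1). The \emph{walk from} a vertex $z\in U$ is the random sequence $v_0=z,v_1,\dots,v_t$ defined as follows. Given $v_{i-1}$, choose $c_i$ uniformly from the colours for which $v_{i-1}$ is free, and set $v_i=y_{U,c_i}$. By (A1), for all $i\in[t]$, all colours $c$ and all vertices $u$,
\begin{equation}\label{step}
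\Pr(c_i=c\mid v_0,\dots,v_{i-1})\le2/a
\qquad\text{and}\qquad
\Pr(v_i=u\mid v_0,\dots,v_{i-1})\le2/a.
\end{equation}
Call $d\in[a]$ \emph{reachable in $U$} if, for every $z\in U$, the last vertex of the walk from $z$ is free for $d$ with probability at least $3/16$. The reachable colours can be computed in polynomial time from the $t$-th power of the transition matrix.

\begin{lemma}\label{reach}
If (A1) holds, then at least $a/3$ colours are reachable in each block.
\end{lemma}

\begin{proof}
For any two vertices of $U$, there are at least $2\theta a$ colours for which both are free. Each such colour is chosen from either vertex with probability at least $1/a$. So two walks can be coupled to meet at each step with probability at least $2\theta$, and to stay together once they have met. The distributions of their last vertices therefore have total variation distance at most $(1-2\theta)^t\le e^{-4}<1/16$.

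Fix $z_0\in U$, and let $p_d$ be the probability that the walk from $z_0$ ends at a vertex free for $d$. By (A1) we have $\sum_{d\in[a]}p_d\ge a/2$, so $p_d\ge1/4$ for at least $a/3$ colours $d$. Each of these is reachable, since $1/4-1/16=3/16$.
\end{proof}

\subsection{Constructing an absorber}

In each block $U$ we will choose a set $D_U\subseteq[a]$ of $r$ colours to be left unused until the end. Blocks that are joined by many edges should seldom choose the same colour. To measure this, let
\[
h(v,c)=|\{u\in N_c(v):c\in D_{\cV(u)}\}|.
\]
An \emph{absorber} consists of disjoint ITs $I_1,\dots,I_a$ of $G_1,\dots,G_a$ satisfying (A1), together with $r$-element sets $D_U\subseteq[a]$ satisfying the following.
\begin{enumerate}
\item[(A2)] For every block $U$, every colour in $D_U$ is reachable in $U$.
\item[(A3)] $\sum_{c\in[a]}h(v,c)\le\rho ab$ for every vertex $v$.
\item[(A4)] $\sum_{v\in Y_U}h(v,d)\le\rho ab$ for every block $U$ and every $d\in D_U$.
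\end{enumerate}
Its \emph{core} is the set $A=\{y_{U,c}:U\in\cV,\ c\in[a]\setminus D_U\}$, which has $a-r$ vertices in each block.

\begin{lemma}\label{build}
There is a randomized algorithm with expected runtime $\poly(n)$ that either returns an absorber or reports failure. If $C$ is large enough, it fails with probability at most $1/4$.
\end{lemma}

\begin{proof}
For $c=1,\dots,a$ in turn, obtain $I_c$ by applying $\Sample_{\theta,\theta}$ to the subgraph of $G_c$ induced by the vertices not yet used. The current blocksize is always at least $b-a$, so by~\eqref{degree} this is allowed. Conditionally on $I_1,\dots,I_{c-1}$, a given vertex of $V$ fails to be free for $c$ with probability at most
\[
(1+\theta)(1/2-2\theta)\le1/2-3\theta/2.
\]
By the Azuma--Hoeffding inequality, (A1) fails with probability at most $ne^{-\theta^2a/2}$. In that case we report failure.

Suppose that (A1) holds. Mark each pair $(U,c)\in\cV\times[a]$ independently with probability $\rho$. Let $h^*(v,c)$ count the vertices $u\in N_c(v)$ for which $(\cV(u),c)$ is marked. Then $0\le h^*(v,c)\le b/2$ and $\E[h^*(v,c)]\le\rho b/2$. For fixed $v$, these variables are independent for different $c$. By Hoeffding's inequality, with probability at least $1-ne^{-2\rho^2a}$ we have
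\begin{equation}\label{marks}
\sum_{c\in[a]}h^*(v,c)\le\rho ab\qquad\text{for all }v\in V.
\end{equation}

Call $d$ \emph{eligible for $U$} if it is reachable in $U$, the pair $(U,d)$ is marked, and $\sum_{v\in Y_U}h^*(v,d)\le\rho ab$. The last condition holds with probability at least $1/2$ by Markov's inequality. It is independent of the mark on $(U,d)$, because there are no edges inside $U$. So each reachable colour is eligible with probability at least $\rho/2$, and these events are independent for different colours. By Lemma~\ref{reach}, the expected number of colours eligible for $U$ is at least $\rho a/6$. By Chernoff's bound, with probability at least $1-ne^{-\rho a/48}$ every block has at least $\lceil\rho a/12\rceil=r$ eligible colours.

If this or~\eqref{marks} does not hold, we report failure. Otherwise let $D_U$ be any $r$ colours eligible for $U$. Then $h\le h^*$, and (A2)--(A4) follow. Since $a\ge\theta C\log n$, the three failure probabilities add up to at most $1/4$ when $C$ is large.
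\end{proof}

\subsection{Using the absorber}

\begin{proposition}\label{absorb}
Suppose we are given an absorber with core $A$, and a set $Z\subseteq V\setminus A$ with $r$ vertices in each block such that $|N_c(v)\cap Z|\le r/2$ for all $v\in V$ and $c\in[a]$. Then in expected time $\poly(n)$ we can partition $A\cup Z$ into sets $I'_1,\dots,I'_a$ such that $I'_c$ is an IT of $G_c$ for every $c\in[a]$.
\end{proposition}

Start by giving each $y_{U,c}\in A$ the colour $c$. In each block $U$, match the $r$ vertices of $Z\cap U$ arbitrarily with the $r$ colours of $D_U$, and call each matched pair $(z,d)$ a \emph{request}. A \emph{route} for this request is a possible outcome $v_0=z,v_1,\dots,v_t$ of the walk from $z$ in which $v_1,\dots,v_t$ are distinct vertices of $A$, and $v_t$ is free for $d$. The route makes $t+1$ \emph{assignments}: for each $i\in[t]$ it gives $v_{i-1}$ the colour $c_i$ previously held by $v_i$, and it gives $v_t$ the colour $d$. Every assignment gives a vertex a colour for which it is free. Throughout, freeness refers to the original transversals $I_1,\dots,I_a$.

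Two routes for different requests \emph{conflict} if they share a vertex, or if they assign the same colour $c$ to two vertices adjacent in $G_c$. A \emph{random route} for $(z,d)$ is the walk from $z$, conditioned on being a route.

\begin{lemma}\label{conflicts}
Choose a random route for every request, independently. For each request, the expected number of other requests whose routes conflict with its route is less than $1/16$.
\end{lemma}

\begin{proof}
Fix a request $(z,d)$ in a block $U$. By (A2), the walk from $z$ ends at a vertex free for $d$ with probability at least $3/16$. By~\eqref{step} and~\eqref{sizes}, the probability that $v_1,\dots,v_t$ contains a repeated vertex or one of the $r$ vertices of $Y_U\setminus A$ is at most $2t(t+r)/a\le1/16$. So the walk is a route with probability at least $1/8$. Consequently, conditioning increases the probability of any event, and the mean of any non-negative variable, by a factor of at most $8$. We use this together with~\eqref{step} in each estimate below.

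First consider shared vertices. These can occur only between requests in the same block, and only among the vertices in $A$. A random route contains a given vertex of $A$ with probability at most $16t/a$. Our route has $t$ vertices in $A$, and there are fewer than $r$ other requests in $U$. So the expected number of conflicts of this kind is at most $16t^2r/a\le16\rho t^2$.

Next consider edges. Let $\lambda(u,c)$ be the expected number of requests whose route assigns colour $c$ to $u$. There are three ways in which this can happen.
\begin{itemize}
\item The vertex $u$ is the first vertex of the route. This needs $u\in Z$, involves one request, and contributes at most $16/a$.
\item We have $u=v_{i-1}$ and $c=c_i$ for some $2\le i\le t$. Summed over $i$ and over the $r$ requests in $\cV(u)$, this contributes at most $8rt(2/a)^2$.
\item The vertex $u$ is the last vertex of the route. This needs $c\in D_{\cV(u)}$, involves one request, and contributes at most $16/a$.
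\end{itemize}
Using $|N_c(v)\cap Z|\le r/2$, $|N_c(v)|\le b/2$ and~\eqref{sizes}, we get for all $v$ and $c$ that
\begin{equation}\label{load}
\sum_{u\in N_c(v)}\lambda(u,c)\le\frac{8r}{a}+\frac{16rtb}{a^2}+\frac{16}{a}h(v,c)\le\frac{24\rho t}{\theta}+\frac{16}{a}h(v,c).
\end{equation}
By independence, \eqref{load} bounds the expected number of conflicts caused by an assignment of $c$ to $v$ in our route. We now average it over this route. For $i\in[t]$, property (A3) gives
\[
\E[h(v_{i-1},c_i)]\le8\cdot\frac2a\cdot\max_v\sum_{c\in[a]}h(v,c)\le16\rho b,
\]
and for the last assignment, (A4) gives
\[
\E[h(v_t,d)]\le8\cdot\frac2a\sum_{v\in Y_U}h(v,d)\le16\rho b.
\]
Since $b/a\le1/\theta$, the expected number of conflicts of both kinds is at most
\[
16\rho t^2+(t+1)\Bigl(\frac{24\rho t}{\theta}+\frac{256\rho}{\theta}\Bigr)\le\frac{576\rho t^2}{\theta}=0.0576<\frac1{16}.\qedhere
\]
\end{proof}

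\begin{proof}[Proof of Proposition~\ref{absorb}]
Form a graph $\Gamma$ with one block for each request, consisting of the routes for that request, and join two routes if they conflict. It has at most $na^t=\poly(n)$ vertices. Give each route $P$ a weight $\nu(P)$ equal to the probability that the random route for its request is $P$. These weights can be computed in polynomial time, and they sum to $1$ on each block of $\Gamma$.

Let $\ell(P)$ be the total weight of the neighbours of $P$. By Lemma~\ref{conflicts}, the sum of $\nu(P)\ell(P)$ over any block of $\Gamma$ is less than $1/16$. Delete all routes with $\ell(P)>1/8$. Each block keeps at least half of its weight. After rescaling the weights to sum to $1$ on each block again, every neighbourhood has weight at most $1/4$. Theorem~\ref{ghh}(b), with $\delta=1/4$, now finds one route for each request with no two in conflict.

Carry out all the assignments of these routes, and let $I'_c$ be the resulting class of colour $c$. The routes are vertex-disjoint. The route for $(z,d)$ adds $z$ to the coloured vertices of its block and adds $d$ to the colours used there, while every colour already in use remains in use exactly once. Hence $I'_1,\dots,I'_a$ are transversals that partition $A\cup Z$.

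Finally, each vertex of $I'_c$ either belongs to $I_c$ or was assigned $c$ by a route. The set $I_c$ is independent in $G_c$, and a vertex assigned $c$ has no $G_c$-neighbour in $I_c$ because it is free for $c$. Two vertices assigned $c$ lie on different routes, so they are not adjacent in $G_c$. Thus $I'_c$ is an IT of $G_c$.
\end{proof}

\section{Strong Colouring}\label{sec:strong}

We can now state the full algorithm. It uses the constants of Section~\ref{sec:absorb}, and starts again from the beginning if a step reports failure.

\begin{algorithmic}[1]
\Function{FindStrongColouring}{$G_1,\dots,G_b,\cV$}
\State Construct an absorber for the colours $1,\dots,a$ by Lemma~\ref{build}, and let $A$ be its core. \label{line:build}
\State Set $W:=V\setminus A$ and $\cS:=\{N_c(v)\cap W:v\in V,\ c\in[b]\}$.
\State $(J_1,\dots,J_{b-a},Z):=\Pack(W,r,G_{a+1}[W],\dots,G_b[W],\cS)$ \label{line:pack}
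\State Partition $A\cup Z$ into $I'_1,\dots,I'_a$ by Proposition~\ref{absorb}.
\State \Return $I'_1,\dots,I'_a,J_1,\dots,J_{b-a}$
\EndFunction
\end{algorithmic}

\begin{proof}[Proof of Theorem~\ref{main}]
Line~\ref{line:build} fails with probability at most $1/4$. Suppose that it succeeds. The set $W$ has $s_0=b-a+r$ vertices in each block, so the number of graphs passed to $\Pack$ is $s_0-r$, as required. By~\eqref{sizes} we have $\gamma b\le r\le s_0\le b$, and by~\eqref{degree} every $S\in\cS$ has size at most $(1/2-2\theta)s_0$. Also $|\cS|\le n^2$. By Proposition~\ref{pack}, line~\ref{line:pack} fails with probability at most $n^2e^{-\kappa b}$, which is at most $1/4$ when $C$ is large.

If neither line fails, then $J_1,\dots,J_{b-a}$ are ITs of $G_{a+1},\dots,G_b$ that partition $W\setminus Z$, and $Z$ satisfies the hypotheses of Proposition~\ref{absorb}. The output is then a partition of the required kind. Each attempt takes expected time $\poly(n)$ and succeeds with probability at least $1/2$, so the total expected runtime is $\poly(n)$.
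\end{proof}

\begin{proof}[Proof of Corollary~\ref{strong}]
If $k\ge n$, give all vertices different colours. Otherwise, pad every block to size $k$ with isolated vertices. The new graph has at most $n^2$ vertices, so with $C'=2C$ we can apply Theorem~\ref{main} to $k$ copies of it.
\end{proof}

Haviv~\cite{Haviv} used strong colouring to divide indivisible items fairly among agents who share a valuation, when certain pairs of items may not go to the same agent. He obtained polynomial-time algorithms for $(3+\epsilon)\Delta$ agents. With his reduction, Theorem~\ref{main} lowers the constant to $2+\epsilon$ when there are at least logarithmically many agents, and lets each agent have different conflicts.

\begin{corollary}\label{fair}
For every $\epsilon>0$ there are a constant $C'$ and a randomized algorithm as follows. The input consists of values $w:V\to\mathbb Q_{\ge0}$ and graphs $G_1,\dots,G_k$ on $V$ of maximum degree at most $\Delta$, where $k\ge\max\{(2+\epsilon)\Delta,\,C'\log n\}$. The output is a partition of $V$ into possibly empty sets $B_1,\dots,B_k$, with $B_i$ independent in $G_i$, such that
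\[
\sum_{v\in B_i}w(v)\ \ge\ \sum_{v\in B_j}w(v)-\max_{v\in B_j}w(v)
\]
for all $i,j$ with $B_j\ne\emptyset$. For fixed $\epsilon$, the expected runtime is polynomial in the input size.
\end{corollary}

\begin{proof}
If $k\ge n$, put at most one item in each set. Otherwise add fewer than $k$ isolated items of value $0$ to make the number of items divisible by $k$. Sort the items in non-increasing order of value, cut the list into consecutive blocks of size $k$, and apply Theorem~\ref{main}, again with $C'=2C$. The item of $B_i$ in any block is worth at least as much as the item of $B_j$ in the next block. Summing over the blocks gives the inequality, and discarding the added items preserves it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABZ} R. Aharoni, E. Berger and R. Ziv, Independent systems of representatives in weighted graphs, \emph{Combinatorica} 27 (2007).

\bibitem{Alon88} N. Alon, The linear arboricity of graphs, \emph{Israel J. Math.} 62 (1988).

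\bibitem{Alon92} N. Alon, The strong chromatic number of a graph, \emph{Random Structures Algorithms} 3 (1992).

\bibitem{Fellows} M. R. Fellows, Transversals of vertex partitions in graphs, \emph{SIAM J. Discrete Math.} 3 (1990).

\bibitem{GHH} A. Graf, D. G. Harris and P. Haxell, Algorithms for weighted independent transversals and strong colouring, \emph{ACM Trans. Algorithms} 18 (2022).

\bibitem{GH} A. Graf and P. Haxell, Finding independent transversals efficiently, \emph{Combin. Probab. Comput.} 29 (2020).

\bibitem{HSS} B. Haeupler, B. Saha and A. Srinivasan, New constructive aspects of the Lov\'asz Local Lemma, \emph{J. ACM} 58 (2011).

\bibitem{Harris} D. G. Harris, Deterministic algorithms for the Lov\'asz Local Lemma: simpler, more general, and more parallel, \emph{Random Structures Algorithms} 63 (2023).

\bibitem{Haviv} I. Haviv, Fair allocation under conflict constraints via strong colorability, arXiv:2607.01059 (2026).

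\bibitem{Haxell95} P. E. Haxell, A condition for matchability in hypergraphs, \emph{Graphs Combin.} 11 (1995).

\bibitem{Haxell01} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001).

\bibitem{Haxell04} P. E. Haxell, On the strong chromatic number, \emph{Combin. Probab. Comput.} 13 (2004).

\bibitem{Haxell08} P. E. Haxell, An improved bound for the strong chromatic number, \emph{J. Graph Theory} 58 (2008).

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963).

\bibitem{LS} A. Lo and N. Sanhueza-Matamala, An asymptotic bound for the strong chromatic number, \emph{Combin. Probab. Comput.} 28 (2019).

\bibitem{MT} R. A. Moser and G. Tardos, A constructive proof of the general Lov\'asz Local Lemma, \emph{J. ACM} 57 (2010).

\bibitem{ST} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006).

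\end{thebibliography}

\end{document}
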